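# Recurrent event analysis with high frequency covariates: the event windows are enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wearable sensors make it possible to relate the risk of a recurrent event to the recent history of a densely recorded signal through a coefficient function. The likelihood involves the whole recording, and the usual remedy is to sample non-event times as controls, at a cost in statistical efficiency. We show that, to first order, controls are not needed for learning the coefficient function. Retain only the stretch of signal that precedes each event, enlarged by an arbitrarily small fixed margin. Then every decision problem that can be solved with vanishing risk from the complete data can be solved with vanishing risk from these stretches. The complete-data analyst may be told the law of the signal and all individual baselines, while the other analyst is told neither. Rates, exact constants for the error in probability, adaptation and detection boundaries are therefore all preserved. An explicit conditional likelihood estimator with $p$ basis functions loses a bounded number of parameters' worth of information, whereas logistic regression with $c$ sampled controls per event loses at least of order $p/(1+c)$. When the intensity depends on the event history, an arbitrarily small random subcohort gives the same conclusions.

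## 1. Introduction

A wrist sensor may record skin conductance or movement many times per second for weeks, while the events under study, such as smoking lapses or episodes of distress, occur a few times per day. The scientific question is how the last several minutes of signal affect the current risk. Most of the recording lies far from any event, yet all of it enters the likelihood through the cumulative hazard.

Dempsey (2022) addressed this by sampling non-event times from a Poisson process and fitting a functional logistic regression, building on Waagepetersen (2008) and Rathbun (2013). With $c$ controls per event, sampled in proportion to the hazard, the relative efficiency is $c/(1+c)$, and the weights are optimal within a class of estimating equations. Similar trade-offs run through the theory of nested case-control and case-cohort sampling (Goldstein and Langholz, 1992; Nan, Emond and Wellner, 2004) and recent work on optimal subsampling (Wang, Zhang and Wang, 2021; Keret and Gorfine, 2023; Han et al., 2026). The efficiency calculations in this literature concern a parameter of fixed dimension. In the sensor problem the parameter is a function.

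We ask how much of the non-event data is needed to learn that function, and give two answers.

1. For an external signal, none is needed beyond a small margin around the event windows. Theorem 3.3 proves this for all bounded losses and all subsets of a Sobolev ball at once, with the law of the signal unknown.
2. A familiar concave likelihood, computed from the event windows, stays within $O_P(n^{-1/2})$ of the complete-data estimator although the error of either is of order $\sqrt{p/n}$. The same agreement can be obtained under any convex penalty (Theorems 3.6 and 3.7).

Both results come from one observation. Most directions in a rich function space are rapidly oscillating filters, and an oscillating filter nearly cancels when it is integrated against the hazard. The cumulative hazard, which is the expensive part of the likelihood, therefore matters in only boundedly many effective directions. Sampling isolated control times destroys this cancellation.

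Section 2 describes the model and the retained data. Section 3 states the results, and Section 4 extends them to general counting processes and to nonlinear effects. Proofs are in the appendices.

## 2. Recurrent events driven by a sensor stream

Consider $n$ independent and identically distributed subjects followed over $(0,\tau]$. Divide follow-up into blocks $A_j=((j-1)\delta,j\delta]$, $j=1,\dots,J$, where $\tau=J\delta$. The block length $\delta$ is fixed but may be as small as desired. Each subject has a continuous signal $x$ on $[-\Delta,\tau]$ and baseline rates $\omega_1,\dots,\omega_J\ge 0$. For $\psi\in L^2(0,\Delta)$ put

$$W_\psi(t)=\int_0^\Delta \psi(s)\,x(t-s)\,ds .$$

Given $(x,\omega)$, the events form a Poisson process $N$ with intensity

$$h_\beta(t)=\omega_j\exp\{W_\beta(t)\},\qquad t\in A_j. \tag{1}$$

The target is $\beta$. We call the joint law $P$ of $(x,\omega)$ the *design*. The baselines may differ between subjects and between blocks, and may depend on the signal in any way. Frailty is thus included, and $\omega_j=0$ represents a block that is not at risk.

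### 2.1. The complete-data likelihood

Our benchmark is an analyst who observes $(x_i,\omega_i,N_i)$ for every subject. The log-likelihood, divided by $n$ and up to a constant, is

$$\ell_n(\beta)=\frac1n\sum_{i=1}^n\Big\{\int_0^\tau W_{\beta,i}\,dN_i-\int_0^\tau h_{\beta,i}\,dt\Big\}.$$

The Fisher information is the quadratic form

$$I(\psi,\psi)=\|\psi\|_I^2=E\int_0^\tau h_\beta W_\psi^2\,dt .$$

The quantity $\|\hat\beta-\beta\|_I^2$ is the usual prediction error for the log-intensity.

### 2.2. Event windows

The *event-window data* consist of each subject's event times and, for each block $A_j$ containing an event, the signal on $[(j-1)\delta-\Delta,\ j\delta]$. At most $\Delta+\delta$ units of signal are retained per event. The baselines are not observed, and no signal is retained from a subject without events.

Let $N_{ij}$ be the number of events of subject $i$ in $A_j$. Conditioning on these counts removes the baselines and gives the concave function

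$$\tilde\ell_n(\beta)=\frac1n\sum_{i=1}^n\Big\{\int_0^\tau W_{\beta,i}\,dN_i-\sum_{j=1}^J N_{ij}\log\int_{A_j}e^{W_{\beta,i}(t)}dt\Big\}. \tag{2}$$

It depends only on the event-window data. Its information is

$$H(\psi,\psi)=E\sum_j\int_{A_j}h_\beta\,(W_\psi-\bar W_{\psi,j})^2dt,$$

where $\bar W_{\psi,j}$ is the average of $W_\psi$ over $A_j$ with weight $e^{W_\beta}$.

**Remark 2.1 (Connection to self-controlled designs).** The likelihood (2) is not new. It is the conditional Poisson likelihood of Hausman, Hall and Griliches (1984) and the case series likelihood of Farrington (1995), applied within blocks as in the time-stratified case-crossover design (Maclure, 1991; Lumley and Levy, 2000). Gasparrini (2021) uses such likelihoods with distributed lags. For a binary exposure, the case series method is known to be nearly efficient when risk periods are short (Farrington and Whitaker, 2006). This is the closest precursor of our results that we know. Ramirez and Paninski (2014) avoid the cumulative hazard in another way, by replacing it with its expectation under a known law of the signal.

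## 3. Functional inference from event windows

### 3.1. Theoretical analysis

Extend functions by zero to the real line. Let $\mathrm{TV}(\varphi)$ be the total variation of the extension, and write

$$\|\varphi\|_\sigma^2=\frac1{2\pi}\int|\hat\varphi(u)|^2(1+u^2)^\sigma du,\qquad X(\varphi)=\int_{-\Delta}^\tau\varphi(v)x(v)\,dv,$$

where $\hat\varphi$ is the Fourier transform.

**Assumption 3.1 (Design assumptions).** There are constants $\alpha>1/2$, $C_0$ and $(C_q)_{q\ge1}$ such that, for all nonzero $\varphi\in L^2(-\Delta,\tau)$:

- **(A.1)** $E\exp\{X(\varphi)^2/(C_0\|\varphi\|_{-\alpha}^2)\}\le 2$.
- **(A.2)** $E\,X(\varphi)^2\ge \|\varphi\|_{-\alpha}^2/C_0$.
- **(A.3)** $E\,\omega_j^q\le C_q$ for all $j$ and $q$, and $E\,\omega_1^{-2}\le C_0$.

Let $\mathcal P$ be the class of designs satisfying these conditions with given constants.

Conditions (A.1) and (A.2) say that the signal is sub-Gaussian and that its power decays polynomially with frequency. They hold for every Gaussian Matérn process; the process simulated by Dempsey (2022) has $\alpha=1$. They continue to hold after adding an independent trend bounded in $H^\alpha$. They also hold, with $\alpha=1$, for a Brownian stochastic integral with a standard normal starting value and any adapted volatility bounded above and away from zero. Neither stationarity nor normality is required.

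The cancellation described in the introduction takes the following form.

**Lemma 3.2.** *Under (A.1) there is a random variable $\Omega$, with moments of every order bounded uniformly over designs, such that almost surely*

$$\Big|\int_0^\tau k(t)W_\psi(t)\,dt\Big|\le \Omega\;\mathrm{TV}(k)\,\|\psi\|_{-\alpha-1/4}$$

*simultaneously for all $\psi\in L^2(0,\Delta)$ and all $k$ of bounded variation on $[0,\tau]$.*

To state the main result, let $\mathcal S=\{\beta:\|\beta\|_{H^\nu(0,\Delta)}\le L\}$. No boundary conditions are imposed. A *decision problem* consists of nonempty sets $\mathcal S_n\subset\mathcal S$ and $\mathcal P_n\subset\mathcal P$, a measurable space of actions, and a loss $\mathsf L(\cdot,\beta)$ that is measurable with values in $[0,1]$. Define

$$R^{\rm full}=\sup_{P\in\mathcal P_n}\ \inf_{d}\ \sup_{\beta\in\mathcal S_n}E_{\beta,P}\,\mathsf L(d,\beta),\qquad R^{\rm event}=\inf_{\tilde d}\ \sup_{P\in\mathcal P_n}\ \sup_{\beta\in\mathcal S_n}E_{\beta,P}\,\mathsf L(\tilde d,\beta).$$

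Here $d$ ranges over randomized rules based on the complete data, and $\tilde d$ over randomized rules based on the event-window data. The order of the extrema lets $d$, but not $\tilde d$, depend on the true design.

**Theorem 3.3 (Sufficiency of event windows).** *Let $\nu\ge1$ and $\nu+\alpha>2$. There are a constant $b>0$ and a sequence $\eta_n\to0$ such that, for every $n$ and every decision problem,*

$$R^{\rm event}\le 2\,(R^{\rm full})^{b}+\eta_n .$$

*Both $b$ and $\eta_n$ depend only on $\Delta,\delta,J,\nu,L$ and the constants in Assumption 3.1.*

Taking an indicator loss gives the following.

**Corollary 3.4.** *Under the conditions of Theorem 3.3, let $D_n(d,\beta)$ be any measure of error and $r_n(\beta)$ any thresholds. Suppose that complete-data rules $d_P$, which may depend on the design, satisfy*

$$\sup_{P\in\mathcal P_n}\sup_{\beta\in\mathcal S_n}\mathrm{pr}_{\beta,P}\{D_n(d_P,\beta)>r_n(\beta)\}\to0 .$$

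*Then one sequence of event-window rules has the same property with the same thresholds.*

No constant factor is lost in $r_n$. An exact asymptotic constant for the error in probability, whether in the $L^2$ norm, the uniform norm or any other, therefore carries over unchanged. Since $r_n$ may depend on $\beta$, so does adaptation to unknown smoothness or sparsity. Hypotheses that can be separated consistently with the complete data can be separated consistently with the event windows. None of this requires knowing what the complete-data optimum is.

For comparison, Qu, Wang and Wang (2016) obtained minimax rates for a functional Cox model with fully observed covariates. Grama and Nussbaum (1998) and Meister (2011) proved asymptotic equivalence to Gaussian experiments for nonparametric generalized linear and functional linear regression. We also pass through Gaussian experiments. The new point is that those for the complete and the reduced data, although different, remain contiguous as their dimension grows.

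### 3.2. The trade-off between computation and efficiency

Suppose $\beta$ is fitted in a $p$-dimensional space $\mathcal V$, and regard $I$ and $H$ as matrices on $\mathcal V$. An estimator with asymptotic covariance $\Sigma/n$ has asymptotic prediction risk $\mathrm{tr}(I\Sigma)/n$, and the complete-data value is $p/n$. Thus $\mathrm{tr}(I\Sigma)-p$ expresses the loss of information as a number of additional parameters.

For (2), $\Sigma=H^{-1}$. For logistic regression with controls sampled at intensity $\pi$, Dempsey (2022) gives $\Sigma=\Xi_\pi^{-1}$, where

$$\Xi_\pi(\psi,\psi)=E\int_0^\tau\frac{\pi h_\beta}{\pi+h_\beta}\,W_\psi^2\,dt .$$

**Proposition 3.5.** *Let $P\in\mathcal P$ and $\mathrm{TV}(\beta)\le L$. There is a constant $C$ such that, for every $p$ and every $p$-dimensional $\mathcal V\subset L^2(0,\Delta)$,*

$$0\le\mathrm{tr}(IH^{-1})-p\le C,\qquad\qquad \mathrm{tr}(I\,\Xi_\pi^{-1})-p\ge\frac{p}{C(1+c)} .$$

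*The second bound holds for every positive $\pi$ with $E\int\pi\le c\,E\int h_\beta$, even one that depends on the signal and the baselines.*

Subsampled logistic regression therefore needs $c\to\infty$ to be efficient, and $c$ at least of order $p$ to match (2). On a digitized signal, the value and gradient of (2) require a fixed number of convolutions per retained stretch, however long the gaps between events are.

We next compare the estimators themselves. A *working space* $\mathcal V$ is a space of piecewise polynomials of fixed degree on $M$ equal subintervals of $[0,\Delta]$, with dimension $p\asymp M$. Splines with equally spaced knots are an example. Let $\hat\beta$ and $\tilde\beta$ maximize $\ell_n$ and $\tilde\ell_n$ over $\mathcal V$. Set them to zero if the maximizer does not exist or is not unique.

**Theorem 3.6.** *Let $P\in\mathcal P$, and let $\mathcal V$ be working spaces with $p\to\infty$ and $p\le n^a$ for some $a<1/3$. Suppose $\beta=\beta_n\in\mathcal V$ and $\mathrm{TV}(\beta)\le L$. Then*

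$$\frac np\,\|\hat\beta-\beta\|_I^2\overset{P}{\to}1,\qquad\qquad n\,\|\tilde\beta-\hat\beta\|_I^2=O_P(1).$$

*In particular, $\frac np\|\tilde\beta-\beta\|_I^2\to1$ in probability.*

The condition $\beta\in\mathcal V$ is a convenience. By (7) in Appendix A, it is enough that $\beta$ have bounded variation and lie within $o(n^{-1/2})$ of such an element in $\|\cdot\|_{-\alpha}$. By (11) in Appendix C, this can be arranged for every $\beta\in H^1(0,\Delta)$.

### 3.3. Penalized estimation

In practice one takes a large basis and adds a penalty (Goldsmith et al., 2011). The complete-data information can be estimated from the events alone, by

$$\hat I(\psi,\psi)=\frac1n\sum_i\int W_{\psi,i}^2\,dN_i .$$

For a proper, closed, convex penalty $\mathrm{Pen}$ on $\mathcal V$, let $\hat\beta_{\rm Pen}$ maximize $\ell_n-\mathrm{Pen}$. Its event-window counterpart is

$$\tilde\beta_{\rm Pen}=\arg\min_{\psi\in\mathcal V}\ \Big\{\tfrac12\hat I(\psi-\tilde\beta,\psi-\tilde\beta)+\mathrm{Pen}(\psi)\Big\}.$$

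**Theorem 3.7.** *Under the conditions of Theorem 3.6, for each fixed $K$,*

$$\sup\|\tilde\beta_{\rm Pen}-\hat\beta_{\rm Pen}\|_I=O_P(n^{-1/2}),$$

*where the supremum is over all penalties with $\|\hat\beta_{\rm Pen}-\beta\|_I\le K\sqrt{p/n}$.*

The restriction excludes only penalties that do much worse than no penalty. Roughness penalties, the lasso, total variation and shape constraints are covered. Because the bound is simultaneous, a common tuning parameter may be chosen from the data.

### 3.4. Confidence intervals for $\beta(s)$

Let $F$ be a linear functional, identified on $\mathcal V$ with its vector of values at the basis functions. Its complete-data variance is $v_n/n$, where $v_n=F^\top I^{-1}F$.

**Proposition 3.8.** *In Theorem 3.6, let $P$ be fixed, let the working spaces be nested, and let $\beta_n$ converge in $L^2$. If $F$ is a fixed linear functional on the union of the spaces and $v_n\to\infty$, then*

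$$F(\tilde\beta)-F(\hat\beta)=o_P\big(\sqrt{v_n/n}\big),\qquad \frac{\sqrt n\,\{F(\tilde\beta)-F(\beta_n)\}}{(F^\top\hat I^{-1}F)^{1/2}}\overset{D}{\to}N(0,1).$$

For splines this applies to $F(\beta)=\beta(s_0)$, since some B-spline is bounded away from zero at $s_0$ while its norm tends to zero. Pointwise intervals from the event windows are therefore asymptotically as short as those from the complete data.

## 4. Extensions

### 4.1. Event history, feedback and terminal events

Model (1) treats the signal as external. We now consider a general counting process (Andersen et al., 1993) with intensity

$$h_{\gamma,\beta}(t)=R(t)\exp\{\gamma^\top Z(t)+W_\beta(t)\}. \tag{3}$$

Here $R$ is a predictable at-risk indicator. The vector $Z$ is predictable and of fixed dimension, and may contain a spline basis for the baseline and features of the event history. This is the form of the hazard in Dempsey (2022). The signal is adapted and may respond to events, and events may be terminal.

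A design now means a family of laws for the complete record, on a standard Borel space and indexed by $(\gamma,\beta)$, whose log-likelihood ratios are $\int\log(h'/h)\,dN-\int(h'-h)\,dt$. This is the usual condition that covariates and censoring are noninformative. We assume the following, uniformly over designs and over sets on which $|\gamma|+\mathrm{TV}(\beta)$ is bounded:

- **(E.1)** Condition (A.1) holds under each law.
- **(E.2)** $Z$ is bounded, and $\mathrm{TV}(R)$ and $\mathrm{TV}(Z)$ have bounded moments of every order.
- **(E.3)** $E\int h\,(u^\top Z+W_\psi)^2dt\ge(|u|^2+\|\psi\|_{-\alpha}^2)/C_0$ for all $u$ and $\psi$.

At each event time $T$, retain only $Z(T)$ and the signal on $[T-\Delta,T]$. Also retain the complete record of subject $i$ if $\xi_i=1$, where the $\xi_i$ are Bernoulli$(f)$ variables independent of each other and of the data. This is the case-cohort design of Prentice (1986). Write $\theta=(\gamma,\beta)$, and let $\hat\theta_f$ maximize

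$$\ell_n^f(\theta)=\frac1n\sum_i\Big\{\int(\gamma^\top Z_i+W_{\beta,i})\,dN_i-\frac{\xi_i}f\int h_{\theta,i}\,dt\Big\}$$

with $\beta$ restricted to a working space. The complete-data estimator is $\hat\theta_1$.

**Theorem 4.1.** *Assume (E.1)–(E.3) and $|\gamma|\le L$.*

*(a) For every fixed $f\in(0,1]$, Theorem 3.3 holds for decision problems about $(\gamma,\beta)$, with these retained data in place of the event-window data. The constants now also depend on $f$.*

*(b) Let $\mathcal V$ and $\beta$ be as in Theorem 3.6, and let $1/p\le f=f_n\le1$. Then $n\|\hat\theta_f-\hat\theta_1\|_I^2=O_P(1/f)$. If $fp\to\infty$, then $\frac np\|\hat\theta_f-\theta\|_I^2\to1$ in probability.*

Full efficiency is thus attained with a subcohort that is a vanishing fraction of the sample.

### 4.2. Nonlinear effects

First-order efficiency does not depend on linearity. Let $U(t)\in[0,1]^m$ be any measurable summary of the signal on $[t-\Delta,t]$, and replace $W_\beta(t)$ in (1) and (2) by $g(U(t))$. Let $\mathcal V$ be the space of piecewise polynomials of fixed degree on $M^m$ equal cubes that integrate to zero. Constants are absorbed in the baselines.

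**Proposition 4.2.** *Fix a design with bounded baselines and with $\omega_1$ bounded away from zero. Suppose the variables $U(t)$ have uniformly bounded densities, $\mathrm{pr}\{U(t)=U(t')\}=0$ for almost all $(t,t')$, and*

$$\int_{A_1}\!\int_{A_1}E\{\psi(U(t))-\psi(U(t'))\}^2dt\,dt'\ge\frac1{C_0}\int\psi^2\quad\text{whenever }\int\psi=0. \tag{4}$$

*If $g=g_n\in\mathcal V$ is uniformly bounded, $p\to\infty$ and $p\le n^a$ with $a<1/3$, then*

$$\frac np\|\hat g-g\|_I^2\overset{P}{\to}1,\qquad\qquad \frac np\|\tilde g-\hat g\|_I^2\overset{P}{\to}0 .$$

Condition (4) says that movement within blocks identifies $g$. It holds, for example, if $(U(t),U(t'))$ has a density bounded below for a set of pairs of positive measure in $A_1^2$.

## 5. Discussion

The factor $c/(1+c)$ is a property of sampling isolated control times. For a function-valued effect of a continuously varying signal, a slightly enlarged window around each event already contains the comparisons needed to first order. A study may discard the rest of the recording and allow arbitrary individual baselines without changing what can be learned about $\beta$ with probability tending to one.

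The results have limits. Theorem 3.3 is not an equivalence in Le Cam's sense, since risks bounded away from zero may increase. In particular, the bounded loss in Proposition 3.5 can fall on functionals that are estimable at rate $n^{-1/2}$. The constants depend on $\delta$, and the rule constructed for a general loss need not be easy to compute. Without a subcohort we require an external signal and baselines that are constant within blocks. We have not treated measurement error or studied finite samples numerically.

## Appendix A. Bounds for the signal and the information

Throughout, $C$ is a constant that may change from line to line. It is uniform in $n$, $p$, the design, and coefficient functions with total variation below a fixed bound. "Bounded moments" means that moments of every order are bounded with the same uniformity.

By (A.1), $\|X(\varphi)\|_{L^q}\le C\|\varphi\|_{-\alpha}$ for each $q$. Translation and reflection preserve the Sobolev norms, so $\|W_\psi(t)\|_{L^q}\le C\|\psi\|_{-\alpha}$, and $e^{\pm W_\beta(t)}$ has bounded moments. Since $\alpha>1/2$, approximations to a point mass are bounded in $\|\cdot\|_{-\alpha}$. By Fatou's lemma, $x(t)$ has bounded moments.

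For $\varphi$ supported in a fixed bounded interval and any real $\sigma$,

$$|\hat\varphi(u)|^2\le C(1+u^2)^\sigma\|\varphi\|_{-\sigma}^2 . \tag{5}$$

To see this, pair $\varphi$ with $\chi(v)e^{-iuv}$, where $\chi$ is a smooth cutoff equal to one on the interval. Peetre's inequality gives $\|\chi e^{-iu\cdot}\|_\sigma^2\le C(1+u^2)^\sigma$.

**Lemma A.1.** *For $-1\le\sigma<\alpha-1/2$, the variable*

$$\Omega_\sigma=\sup\{|X(\varphi)|:\varphi\in H_0^1(-\Delta,\tau),\ \|\varphi\|_{-\sigma}\le1\}$$

*has bounded moments.*

*Proof.* Orthonormalize a dense sequence of $H_0^1$ in $\|\cdot\|_{-\sigma}$, obtaining $g_1,g_2,\dots$. Cauchy–Schwarz and continuity give $\Omega_\sigma^2\le\sum_kX(g_k)^2$. Applying (5) on the unit sphere of each finite span gives $\sum_k|\hat g_k(u)|^2\le C(1+u^2)^\sigma$. Hence, for each $q\ge1$,

$$\|\Omega_\sigma^2\|_{L^q}\le C\sum_k\|g_k\|_{-\alpha}^2\le C\int(1+u^2)^{\sigma-\alpha}du<\infty.\qquad\square$$

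*Proof of Lemma 3.2.* We have $\int kW_\psi=X(\varphi)$ with $\varphi(v)=\int k(t)\psi(t-v)\,dt$. This function is supported in $[-\Delta,\tau]$, and

$$|\hat\varphi(u)|=|\hat k(u)|\,|\hat\psi(u)|\le C\,\mathrm{TV}(k)\,(1+u^2)^{-1/2}|\hat\psi(u)| .$$

So $\varphi\in H^1_0$ and $\|\varphi\|_{3/4-\alpha}\le C\,\mathrm{TV}(k)\|\psi\|_{-\alpha-1/4}$. Take $\Omega=C\,\Omega_{\alpha-3/4}$. $\square$

From now on, $e_1,\dots,e_p$ is a basis of $\mathcal V$ that is orthonormal for $\|\cdot\|_{-\alpha}$, and $V(t)=(W_{e_k}(t))_{k\le p}$. The estimators do not depend on this choice. Put $B=I-H$.

**Lemma A.2.** *For all $\psi\in L^2(0,\Delta)$ and every finite-dimensional $\mathcal V$,*

$$\frac{\|\psi\|_{-\alpha}^2}C\le H(\psi,\psi)\le I(\psi,\psi)\le C\|\psi\|_{-\alpha}^2,\qquad B(\psi,\psi)\le C\|\psi\|^2_{-\alpha-1/4},\qquad \mathrm{tr}\,B\le C. \tag{6}$$

*Under a common design, the one-subject Kullback–Leibler divergence and the information satisfy*

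$$\mathrm{KL}(\beta,\beta')\le C\|\beta-\beta'\|_{-\alpha}^2,\qquad |I_\beta(\psi,\psi)-I_{\beta'}(\psi,\psi)|\le C\|\beta-\beta'\|_{-\alpha}\|\psi\|_{-\alpha}^2 . \tag{7}$$

*For a working space, $V^*=\sup_t|V(t)|$ satisfies*

$$\|V^*\|_{L^q}\le C_{q,\epsilon}\,p^{1/2+\epsilon}\quad\text{for all } q\ge1 \text{ and } \epsilon>0. \tag{8}$$

*Proof.* The upper bound on $I$ follows from Cauchy–Schwarz.

*Bounds on $B$.* Let $k_j=e^{W_\beta}1_{A_j}$. Then

$$B(\psi,\psi)=E\sum_j\omega_j\frac{(\int k_jW_\psi)^2}{\int k_j}\ge0 .$$

The function $W_\beta$ has derivative $\int x(t-s)\,d\beta(s)$, where $d\beta$ includes the jumps at $0$ and $\Delta$. This derivative has bounded moments, and therefore so does $\mathrm{TV}(k_j)$. So does $(\int k_j)^{-1}\le\delta^{-2}\int_{A_j}e^{-W_\beta}$. Lemma 3.2 now bounds $B(\psi,\psi)$. For the trace, use that the lemma holds simultaneously in $\psi$:

$$\sum_{k\le p}\Big(\int k_jW_{e_k}\Big)^2=\sup_{\psi\in\mathcal V,\ \|\psi\|_{-\alpha}=1}\Big(\int k_jW_\psi\Big)^2\le\Omega^2\,\mathrm{TV}(k_j)^2 .$$

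Hölder's inequality gives $\mathrm{tr}\,B\le C$.

*Lower bound on $H$.* Keeping only the first block,

$$H(\psi,\psi)\ge\int_{A_1}\!\int_{A_1}E(wD^2)\,dt\,dt',\qquad w=\frac{\omega_1k_1(t)k_1(t')}{2\int k_1},\quad D=W_\psi(t)-W_\psi(t').$$

By (A.3), $Ew^{-1}\le C$. By (A.1) and (A.2), $ED^4\le C(ED^2)^2$, so Hölder's inequality gives $(E|D|)^2\ge ED^2/C$. Thus $E(wD^2)\ge(E|D|)^2/Ew^{-1}\ge ED^2/C$. Applying (A.2) and integrating over $t$ and $t'$ gives

$$H(\psi,\psi)\ge\frac1C\int|\hat\psi(u)|^2(1+u^2)^{-\alpha}\Big\{1-\frac{\sin^2(u\delta/2)}{(u\delta/2)^2}\Big\}du .$$

By (5), there is $u_0>0$, independent of $\psi$, such that the frequencies $|u|\le u_0$ contribute at most half of $\|\psi\|^2_{-\alpha}$. The factor in braces is bounded away from zero for $|u|>u_0$. This proves (6).

*Proof of (7).* With $y=W_{\beta'-\beta}$,

$$\mathrm{KL}(\beta,\beta')=E\int h_\beta(e^y-1-y)\le\tfrac12E\int(h_\beta+h_{\beta'})y^2\le C\|\beta-\beta'\|_{-\alpha}^2 .$$

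Next, $I_\beta(\psi,\psi)$ is the mean of the statistic $\int W_\psi^2\,dN$. By the martingale isometry, its second moment under either law is at most $C\|\psi\|_{-\alpha}^4$. The difference of its two means is therefore at most $C\|\psi\|_{-\alpha}^2$ times the Hellinger distance, which is at most $\sqrt{\mathrm{KL}}$.

*Proof of (8).* For $\psi\in\mathcal V$, form $\varphi$ by multiplying $\psi$ on each cell by a rescaled copy of a fixed smooth nonnegative bump. Equivalence of norms on polynomials gives $\int\psi\varphi\ge\|\psi\|_0^2/C$. It also gives $\|\varphi\|_\alpha\le CM^\alpha\|\psi\|_0$, first for integer orders and then by interpolation. Hence $\|\psi\|_0\le CM^\alpha\|\psi\|_{-\alpha}$.

For small $\epsilon$ put $\sigma=\alpha-1/2-\epsilon\ge0$. Interpolation gives $\|\psi\|_{-\sigma}\le CM^{1/2+\epsilon}\|\psi\|_{-\alpha}$. The bound $|X(\varphi)|\le\Omega_\sigma\|\varphi\|_{-\sigma}$ extends to $L^2$ by density, so $V^*\le C\,\Omega_\sigma\, p^{1/2+\epsilon}$. $\square$

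*Proof of Proposition 3.5.* By (6), $\mathrm{tr}(IH^{-1})-p=\mathrm{tr}(H^{-1}B)\in[0,C]$.

For the second bound let $V_0=I^{-1/2}V$ and $h=h_\beta$. Apply $y^{-1}-1\ge1-y$ to the eigenvalues of $I^{-1/2}\Xi_\pi I^{-1/2}$, and then use Cauchy–Schwarz:

$$\mathrm{tr}(I\,\Xi_\pi^{-1})-p\ge E\int\frac{h^2|V_0|^2}{h+\pi}\ge\frac{(E\int h|V_0|)^2}{(1+c)\,E\int h}.$$

We have $E\int h|V_0|^2=p$, and $E\int h|V_0|^4\le Cp^2$ by (A.1) and Minkowski's inequality. Hölder's inequality gives $(E\int h|V_0|)^2\ge p/C$. $\square$

## Appendix B. Expansions of the estimators

Identify $\beta\in\mathcal V$ with its coefficient vector $\theta$. Write $U_n\prec u_n$ if $\mathrm{pr}(|U_n|>n^\epsilon u_n)\to0$ for every $\epsilon>0$, uniformly in $\theta$ and the design. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

The one-subject scores are

$$S=\int V\,(dN-h\,dt),\qquad \tilde S=\sum_j\int_{A_j}(V-\bar V_j)\,(dN-h\,dt),$$

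where $\bar V_j$ is the weighted block average. They have mean zero, with $\mathrm{Cov}(S)=I$ and $\mathrm{Cov}(\tilde S)=\mathrm{Cov}(\tilde S,S)=H$. The variables $\Lambda=\int h\,dt$ and $N(\tau)$ have bounded moments.

We use the following result (Zhai, 2018, Theorem 1.1). If independent, identically distributed, centered vectors in $\mathbb R^p$ have norm at most $K$, then their normalized sum is within $5\sqrt p\,K(1+\log n)/\sqrt n$, in quadratic Wasserstein distance, of the centered Gaussian vector with the same covariance.

**Lemma B.1.** *Under the conditions of Theorem 3.6, let $(\ell,G,\theta^*)$ be either $(\ell_n,I,\hat\theta)$ or $(\tilde\ell_n,H,\tilde\theta)$. For every sufficiently small $\epsilon>0$ and $\rho=n^\epsilon\sqrt{p/n}$,*

$$\sup_{|\eta|\le\rho}\|\nabla^2\ell(\theta+\eta)+G\|\prec\frac{n^\epsilon p}{\sqrt n},\qquad \|\hat I-I\|_F\prec\frac p{\sqrt n}. \tag{9}$$

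*The data can be coupled with $\Gamma\sim N(0,G)$ so that*

$$\theta^*-\theta\prec\sqrt{\frac pn},\qquad \theta^*-\theta-G^{-1}\nabla\ell(\theta)\prec\frac{p^{3/2}}n,\qquad \sqrt n\,\nabla\ell(\theta)-\Gamma\prec\frac p{\sqrt n}. \tag{10}$$

*Proof.* One subject contributes $\int hVV^\top dt$ to the negative Hessian of the complete log-likelihood. For the conditional one it contributes $\sum_jN(A_j)\,\mathrm{Var}_j(V)$, where $\mathrm{Var}_j$ is the weighted covariance over $A_j$. At $\theta$ these have mean $G$ and Frobenius norm at most $(N(\tau)+\Lambda)V^{*2}$. Chebyshev's inequality and (8) give $\|\nabla^2\ell(\theta)+G\|_F\prec p/\sqrt n$. The same argument applies to $\hat I$.

For nearby parameters we use a self-concordance argument, as in Bach (2010). By (8) and a union bound, $\mu=\rho\max_iV_i^*\prec n^\epsilon p/\sqrt n$. Replacing $\theta$ by $\theta+\eta$ changes each weight, normalized or not, by a factor in $[e^{-2\mu},e^{2\mu}]$. A variance is a minimum of second moments, so the negative Hessian changes by at most the same factors in the order of quadratic forms. This proves (9).

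Since $E|\nabla\ell(\theta)|^2\le Cp/n$, with probability tending to one we have

$$\eta^\top\nabla\ell(\theta+\eta)\le\rho|\nabla\ell(\theta)|-\rho^2/C<0\qquad\text{for all }|\eta|=\rho .$$

Concavity then gives a unique maximizer, which lies in this ball. Expanding $\nabla\ell(\theta^*)=0$ with (9), and letting $\epsilon$ be arbitrarily small, gives the first two claims of (10).

Finally, each score has norm at most $2(N(\tau)+\Lambda)V^*$. Truncate it at $n^\epsilon\sqrt p$ and recenter. By (8) this changes the score by $O(n^{-1})$ in $L^2$. The laws of the normalized sum and of the matching Gaussian vector therefore each change by $O(n^{-1})$ in Wasserstein distance. Zhai's bound gives a total distance of at most $Cn^\epsilon p\log n/\sqrt n$. Take an optimal coupling. $\square$

*Proof of Theorem 3.6.* As $a<1/3$, (10) gives $\sqrt n\,I^{1/2}(\hat\theta-\theta)=I^{-1/2}\Gamma+o_P(1)$. The leading term is standard normal in $\mathbb R^p$, which proves the first claim. Also

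$$\sqrt n(\tilde\theta-\hat\theta)=\frac1{\sqrt n}\sum_i(H^{-1}\tilde S_i-I^{-1}S_i)+o_P(1).$$

The summands have covariance $H^{-1}-I^{-1}$. The expected squared $I$-norm of the leading term is thus $\mathrm{tr}(IH^{-1})-p\le C$. $\square$

*Proof of Theorem 3.7.* By (9) and Theorem 3.6, uniformly over the stated penalties,

$$\nabla\ell_n(\hat\theta_{\rm Pen})=\hat I(\hat\theta-\hat\theta_{\rm Pen})+o_P(n^{-1/2})=\hat I(\tilde\theta-\hat\theta_{\rm Pen})+e,\qquad |e|=O_P(n^{-1/2}).$$

This vector is a subgradient of $\mathrm{Pen}$ at $\hat\theta_{\rm Pen}$, and $\hat I(\tilde\theta-\tilde\theta_{\rm Pen})$ is a subgradient at $\tilde\theta_{\rm Pen}$. With $v=\hat\theta_{\rm Pen}-\tilde\theta_{\rm Pen}$, monotonicity of subgradients gives $v^\top\hat Iv\le v^\top e$. Hence $|v|\le C|e|$ with probability tending to one. $\square$

*Proof of Proposition 3.8.* Let $\varphi_n\in\mathcal V$ have coefficients $I^{-1}F/\sqrt{v_n}$, so that $\|\varphi_n\|_I=1$. By (6), $H^{-1}-I^{-1}\preceq C\,I^{-1}BI^{-1}$, and therefore

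$$F^\top(H^{-1}-I^{-1})F/v_n\le C\,B(\varphi_n,\varphi_n)\le C\|\varphi_n\|^2_{-\alpha-1/4}.$$

For each fixed $\psi$ in the union of the working spaces, $I(\varphi_n,\psi)=F(\psi)/\sqrt{v_n}$ eventually, and this tends to zero. By (6) and (7), the forms $I$ converge to an inner product equivalent to that of $\|\cdot\|_{-\alpha}$. So $\varphi_n\to0$ weakly in the completion of the union.

By (5), $\hat\varphi_n\to0$ pointwise and boundedly on compact sets. Since $\|\varphi_n\|_{-\alpha}$ is bounded, it follows that $\|\varphi_n\|_{-\alpha-1/4}\to0$. The expansion of $\tilde\theta-\hat\theta$ above, together with $|F|^2\le Cv_n$, gives the first claim. The second follows from the Gaussian coupling of $\hat\theta$ and from (9). $\square$

## Appendix C. Proof of Theorem 3.3

We use two standard facts.

- *Le Cam's randomization criterion* (Le Cam, 1964; Torgersen, 1991, Chapter 6). Let $(\mathbb P_\theta)$ and $(Q_\theta)$ be dominated experiments on standard Borel spaces. Suppose the Bayes risk under $Q$ exceeds that under $\mathbb P$ by at most $\epsilon$, for every finitely supported prior, finite action set and loss in $[0,1]$. Then one Markov kernel carries every $Q_\theta$ to within $2\epsilon$ of $\mathbb P_\theta$ in total variation.
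- If $\Sigma$ and $\Sigma'$ have eigenvalues in $[1/C,C]$, the total variation distance between $N(\theta,\Sigma/n)$ and $N(\theta,\Sigma'/n)$ is at most $C'\|\Sigma-\Sigma'\|_F$. This follows from Pinsker's inequality.

All $o(1)$ terms below are uniform over $\mathcal S$, $\mathcal P$ and the decision problem.

**Step 1: reduction to finite dimension.** Let $r=\nu+\alpha>2$, and fix $a\in(1/(2r),1/4)$. Let $\mathcal V$ consist of all piecewise polynomials of degree at most $\lceil\max(\nu,\alpha)\rceil$ on $M\asymp n^a$ cells, and let $\Pi$ be the $L^2$ projection onto it.

For $\varphi\in H^\alpha(\mathbb R)$, orthogonality gives $\int_0^\Delta(\beta-\Pi\beta)\varphi=\int_0^\Delta(\beta-\Pi\beta)(\varphi-\Pi\varphi)$. The two factors have $L^2$ norms at most $CM^{-\nu}$ and $CM^{-\alpha}\|\varphi\|_\alpha$. Since $\Pi$ is local and preserves constants, both $\sup|\Pi\beta-\beta|$ and the variation of $\Pi\beta$ on a cell are at most $C\int_{\rm cell}|\beta'|$. Hence

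$$\|\beta-\Pi\beta\|_{-\alpha}\le CM^{-r},\qquad \mathrm{TV}(\Pi\beta)\le C. \tag{11}$$

Now $nM^{-2r}\to0$. By (7), generating the data from $\Pi\beta$ in place of $\beta$ changes any risk by $o(1)$. We do so from now on, while still evaluating the loss at $\beta$. Let $\Theta$ be the set of coefficient vectors of $\Pi\beta$ for $\beta\in\mathcal S$, and put

$$Q_{\theta,P}=N\big(\theta,\{nI(\theta,P)\}^{-1}\big),\qquad \tilde Q_{\theta,P}=N\big(\theta,\{nH(\theta,P)\}^{-1}\big).$$

**Step 2: the complete data can be simulated from $Q$.** We compare posteriors, in the manner of Bernstein–von Mises theorems in growing dimension (Ghosal, 2000). Fix $P$ and a finitely supported prior on $\Theta$. Draw $\theta$ from the prior, and then draw the data and $\Gamma$ from the coupling in Lemma B.1. Given $\theta$, the vector $Y=\theta+I^{-1}\Gamma/\sqrt n$ has law $Q_{\theta,P}$.

Choose $\epsilon>0$ with $4\epsilon+2a<1/2$, and let $\rho=n^\epsilon\sqrt{p/n}$. Consider $\theta'=\theta+\eta\in\Theta$ with $|\eta|\le\rho$. By (9) and (10), with probability tending to one and simultaneously for these $\theta'$, the complete-data log-likelihood ratio of $\theta'$ to $\theta$ is

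$$n\,\eta^\top I(Y-\theta)-\tfrac n2\,\eta^\top I\eta+O(n^{4\epsilon}p^2/\sqrt n).$$

By (7), $\|I(\theta',P)-I(\theta,P)\|\le C\rho$. On the event $|Y-\theta|\le\rho$, the Gaussian log-likelihood ratio therefore has the same two leading terms, with remainder $O(p\rho+n\rho^3)$. Both remainders tend to zero.

Both posteriors concentrate on this ball. Indeed, a draw $\theta'$ from the complete-data posterior has the same joint law with the data as $\theta$. Hence

$$\mathrm{pr}(|\theta'-\theta|>\rho)\le2\,\mathrm{pr}(|\hat\theta-\theta|>\rho/2)\to0 .$$

For the Gaussian posterior, use $Y$ in place of $\hat\theta$.

It follows that the expected total variation distance between the two posteriors is $o(1)$, uniformly over priors. The Bayes risks for losses in $[0,1]$ therefore differ by $o(1)$. By Le Cam's criterion, there is a kernel $K_P$ that carries $Q_{\theta,P}$ to within $o(1)$ of the complete-data law, for all $\theta\in\Theta$.

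For each $P\in\mathcal P_n$, compose $K_P$ with a complete-data rule whose maximal risk is at most $R^{\rm full}+1/n$. This gives a rule $g_P$ on $\mathbb R^p$ with

$$E_{Q_{\theta,P}}\mathsf L(g_P,\beta)\le R^{\rm full}+o(1)\qquad\text{for all }\beta\in\mathcal S_n, \tag{12}$$

where $\theta$ is the coefficient vector of $\Pi\beta$.

**Step 3: the event windows simulate $\tilde Q$.** Set aside $n_0=\lceil np^{-2/3}\rceil$ subjects as a pilot sample. Compute $\tilde\theta$ from the other $n_1=n-n_0$ subjects. With an independent standard normal vector $\zeta$, put

$$\tilde Y=\tilde\theta+p^{-1/3}n^{-1/2}\zeta .$$

By (10), $\tilde\theta=\theta+H^{-1}\Gamma/\sqrt{n_1}+e$, where $\Gamma\sim N(0,H)$ and $e\prec p^{3/2}/n$. Conditioning on $(\tilde\theta,\Gamma)$ shows that deleting $e$ changes the law of $\tilde Y$ by at most $E\min(1,\sqrt n\,p^{1/3}|e|)$ in total variation. This is $o(1)$, because $p^{11/6}/\sqrt n$ decays as a power of $n$.

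After this deletion the law is $N(\theta,\Sigma/n)$, with $\Sigma=(n/n_1)H^{-1}+p^{-2/3}\,\mathrm{Id}$. Since $\|\Sigma-H^{-1}\|_F=O(p^{-1/6})$, the law of $\tilde Y$ is within $o(1)$ of $\tilde Q_{\theta,P}$.

**Step 4: $\tilde Q$ is contiguous to $Q$.** This is a quantitative form of the Feldman–Hájek criterion for Gaussian measures. Let $\lambda_1,\dots,\lambda_p\ge1$ be the eigenvalues of $I^{1/2}H^{-1}I^{1/2}$. By Proposition 3.5, $\sum_k(\lambda_k-1)\le\kappa$ for a constant $\kappa$. Put $z=1/(2\kappa+2)$. Direct integration, and the inequality $(1-y)^{-1/2}\le e^y$ on $[0,1/2]$, give

$$E_Q\Big(\frac{d\tilde Q}{dQ}\Big)^{1+z}=\prod_k\lambda_k^{-z/2}\{1-z(\lambda_k-1)\}^{-1/2}\le e^{z\kappa}<2 .$$

By Hölder's inequality, for every measurable $\phi$ with values in $[0,1]$,

$$E_{\tilde Q_{\theta,P}}\phi\le2\,(E_{Q_{\theta,P}}\phi)^{b},\qquad b=\frac z{1+z}. \tag{13}$$

**Step 5: removing knowledge of the design.** From the event windows of the pilot sample, compute the conditional likelihood estimator $\check\theta$ and the information estimate $\check I$. Since $p\le n_0^{3/10}$ for large $n$, Lemma B.1 applies to the pilot. The criterion

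$$T(\theta',P')=\sqrt p\,|\theta'-\check\theta|+\|I(\theta',P')-\check I\|_F$$

therefore satisfies $T(\theta,P)\prec p/\sqrt{n_0}$ at the true pair.

Fix a sequence of pairs in $\Theta\times\mathcal P_n$ whose images under $(\theta',P')\mapsto(\theta',I(\theta',P'))$ are dense in the full image. Let $(\theta',P')$ be the first pair whose criterion is within $1/n$ of the infimum. This choice is measurable, and $T(\theta',P')\le T(\theta,P)+1/n$. By (7),

$$\|I(\theta,P')-I(\theta,P)\|_F\le C\sqrt p\,|\theta-\theta'|+\|I(\theta',P')-I(\theta,P)\|_F\prec\frac p{\sqrt{n_0}}\le\frac{p^{4/3}}{\sqrt n}.$$

So the total variation distance $\varepsilon'$ between $Q_{\theta,P'}$ and $Q_{\theta,P}$ tends to zero in probability, uniformly.

The event-window rule is $\tilde d=g_{P'}(\tilde Y)$. Condition on the pilot, which is independent of $\tilde Y$. By (12) applied to $P'$, the risk of $g_{P'}$ under $Q_{\theta,P}$ is at most $R^{\rm full}+o(1)+\varepsilon'$. Step 3 and (13) then give

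$$E_{\beta,P}\,\mathsf L(\tilde d,\beta)\le2\,E\{R^{\rm full}+o(1)+\varepsilon'\}^b+o(1)\le2(R^{\rm full})^b+o(1).$$

The last inequality uses subadditivity of $y\mapsto y^b$. $\square$

## Appendix D. Proofs for the extensions

*Proof of Theorem 4.1.* Append $Z$ to $V$. By (E.1)–(E.3), the eigenvalues of $I$ lie in $[1/C,C]$. The proofs of (7) and (8) used only (A.1) under each law and the martingale isometry, so they remain valid. The count $N(\tau)$ has bounded moments. This follows, after localization, from Hölder's inequality and the bound $EN(\tau)^q\le qE\{(N(\tau)+1)^{q-1}\Lambda\}$ for integers $q\ge1$.

The intensity (3) is the product of $Re^{\gamma^\top Z}$ and $e^{W_\beta}1_{[0,\tau]}$. The total variation of each factor has bounded moments, and hence so does $\mathrm{TV}(h)$. Lemma 3.2 is pathwise, so it applies with $k=h$ despite the feedback. It gives $E|\int hV\,dt|^2\le C$.

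The one-subject score of $\ell^f_n$ is $S+(1-\xi/f)\int hV\,dt$. The mean negative Hessian is $I$, and the score has covariance

$$I_f=I+(f^{-1}-1)\,E\Big[\Big(\int hV\,dt\Big)\Big(\int hV\,dt\Big)^{\!\top}\Big],\qquad \mathrm{tr}(I_f-I)\le C/f .$$

For fixed $f$, the proof of Lemma B.1 applies with $G=I$ and $\Gamma\sim N(0,I_f)$. The matrix $\Sigma_f=I^{-1}I_fI^{-1}$ satisfies $\Sigma_f\succeq I^{-1}$ and $\mathrm{tr}(I\Sigma_f-\mathrm{Id})\le C/f$. These are the only properties of $H^{-1}$ used in Appendix C. The estimate $\check I$ needs $V$ only at event times. Part (a) follows by using $\hat\theta_f$ and $\Sigma_f$ in place of $\tilde\theta$ and $H^{-1}$.

For (b), when $f\ge1/p$ the score still has second moment at most $Cp$. The sampling error of the Hessian is now $\prec p/\sqrt{nf}\le p^{3/2}/\sqrt n$, which decays as a power of $n$. The expansion argument of Lemma B.1 therefore gives a remainder $\prec p^{3/2}/(n\sqrt f)$, which is $o_P((nf)^{-1/2})$. Thus

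$$\hat\theta_f-\hat\theta_1=I^{-1}\frac1n\sum_i(1-\xi_i/f)\int h_iV_i\,dt+o_P((nf)^{-1/2}).$$

The leading term has second moment at most $C/(nf)$. Finally, $\frac np\|\hat\theta_1-\theta\|_I^2\to1$ in probability, as in Theorem 3.6. $\square$

*Proof of Proposition 4.2.* Take an $L^2$-orthonormal basis of $\mathcal V$, and let $V(t)$ be its vector of values at $U(t)$. Then $|V(t)|^2\le Cp$. The density bound gives $I\preceq C\,\mathrm{Id}$, and (4) gives $H\succeq\mathrm{Id}/C$. The proof of Lemma B.1 therefore applies. By the proof of Theorem 3.6, it remains to show that $\mathrm{tr}\,B=o(p)$.

The reproducing kernel of all piecewise polynomials is bounded by $Cp$ and vanishes unless its arguments lie in the same cube. Removing the constants subtracts one from the kernel. Hence

$$V(t)^\top V(t')\le Cp\,1\{|U(t)-U(t')|\le\sqrt m/M\}.$$

Now $\mathrm{tr}\,B=E\sum_j(\int_{A_j}h)\,|\bar V_j|^2$, and the averaging weights are bounded. So

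$$\frac{\mathrm{tr}\,B}p\le C\sum_j\int_{A_j}\!\int_{A_j}\mathrm{pr}\{|U(t)-U(t')|\le\sqrt m/M\}\,dt\,dt'.$$

The right side tends to zero by dominated convergence. $\square$
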